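\documentclass{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\oC}{\mathring{\mathcal C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\nabla}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}
\newcommand{\bz}{\mathbf z}
\allowdisplaybreaks

\title[The optimal weight in Schauder type estimates]{The optimal weight in Schauder type estimates for degenerate or singular parabolic systems}
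\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider divergence form parabolic systems with the weight $x_n^\al$, $\al>-1$, and the conormal boundary condition. Dong and Jeon obtained Schauder type estimates of every order $k\ge1$ when the derivatives of order $k-1$ of the coefficients have partially Dini mean oscillation with respect to $x_n^\theta dX$, $\theta=\min\{\al,0\}$, and pointed to $\theta=\al$ as the natural exponent. We determine all exponents that are allowed. The estimates always hold for $\theta=\al$. If $k\ge2$ or $\al>0$, they hold for every $\theta$, and it suffices to control the oscillation on cylinders whose distance to the boundary is at least their radius. If $k=1$ and $\al\le0$, they fail for every $\theta>\al$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degenerate or singular parabolic systems}
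Fix $\al>-1$ and integers $n\ge2$, $m\ge1$. We study solutions $u:Q_1^+\to\R^m$ of
\begin{equation}\label{eq:pde}
\begin{cases}
x_n^\al\partial_tu=D_\g\big(x_n^\al(A^{\g\de}D_\de u-g^\g)\big)&\text{in }Q_1^+=(-1,0)\times B_1'\times(0,1),\\
x_n^\al U=0&\text{on }\{x_n=0\},
\end{cases}
\end{equation}
where $U:=A^{n\de}D_\de u-g^n$ is the conormal flux. The $m\times m$ matrices $A^{\g\de}$ are always assumed to satisfy, for some $\lambda>0$,
\begin{equation}\label{eq:ell}
A^{\g\de}\xi_\de\cdot\xi_\g\ge\lambda|\xi|^2\quad(\xi_1,\dots,\xi_n\in\R^m),\qquad |A^{\g\de}|\le1/\lambda .
\end{equation}
Put $d\mu_\theta=x_n^\theta dX$ and $\mu=\mu_\al$. A solution with data $\bg=(g^1,\dots,g^n)$ is a function with $u,\D u\in L^2(\mu)$ such that
\[
\int_{Q_1^+}\big((A^{\g\de}D_\de u-g^\g)\cdot D_\g\phi-u\cdot\partial_t\phi\big)\,d\mu=0\quad\text{for all }\phi\in C_c^\infty(Q_1;\R^m).
\]
Weights of this kind occur in extension problems for fractional operators \cite{CS07} and in the equation for a ratio of two solutions \cite{TTV24}.

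The coefficients will be regular in $X'=(t,x')$ in the following averaged sense. The notation is explained in Section~\ref{sec:not}.

\begin{definition}
For a bounded function $f$ in $Q_R^+$, let $\bar f=\bar f_{X_0,r}(x_n)$ be the mean of $f(\cdot,x_n)$ over $Q_r'(X_0')$. For $-1<\theta<\infty$ set
\[
\eta_f^\theta(r):=\sup_{X_0}\fint_{Q_r^+(X_0)}|f-\bar f|\,d\mu_\theta,\qquad
\eta_f^\infty(r):=\sup_{(x_0)_n\ge2r}\fint_{Q_r(X_0)}|f-\bar f|\,dX,
\]
where only cylinders inside $Q_R^+$ are used. Given $\theta\in(-1,\infty]$, we call $f$ \emph{partially DMO with exponent $\theta$} if $\eta_f^\theta\le\eta$ for a Dini function $\eta$, that is, one with $\int_0^1\eta(r)\,dr/r<\infty$.
\end{definition}

The class $\cH^k_\theta$ consists of the functions whose parabolic derivatives of order $k$ have this property. For finite $\theta$ it is the class used in \cite{DJ26}. These classes increase with $\theta$. The largest one, $\cH^k_\infty$, involves no weight.

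For $\al=0$, gradient estimates under Dini conditions on the mean oscillation go back to Li \cite{Li17} and Dong and Kim \cite{DK17}; coefficients that are rough in one direction were treated in \cite{Don12,DX21}. For general $\al$, the Sobolev theory of \eqref{eq:pde} is developed in \cite{DP23,BD25}, and the H\"older theory for scalar equations in \cite{AFV24,AFV25}. Elliptic equations with DMO coefficients were studied in \cite{DJV24}.

The closest result is that of Dong and Jeon \cite[Theorem~1.2]{DJ26}, who obtained estimates of order $k$ for \eqref{eq:pde} when $A,\bg\in\cH^{k-1}_{\min\{\al,0\}}$. They observed that $\cH_\al^{k-1}$ is the natural class, and that their argument reaches it for the spatial estimate of first order \cite[Theorem~3.1]{DJ26} and for stationary solutions. The obstacle was the regularity in time. Their work on the Dirichlet problem \cite{DJ25} has a similar restriction.

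\subsection{Main results}
Our first result shows that the natural class suffices, and that with one exception no weight is needed at all.

\begin{theorem}[Schauder type estimates]\label{thm:main}
Let $k\ge1$ and let $u$ be a solution of \eqref{eq:pde}. Assume one of the following:
\begin{enumerate}
\item[(a)] $k\ge2$ or $\al>0$, and $A,\bg\in\cH^{k-1}_\infty$;
\item[(b)] $k=1$, $\al\le0$, and $A,\bg\in\cH^0_\al$.
\end{enumerate}
Then $u\in\oC^k$ and $(\D_{x'}u,U)\in\cC^{k-1}$.
\end{theorem}

Thus all derivatives of $u$ of parabolic order at most $k$ are continuous up to the boundary, except $D_n^ku$, which is bounded. Those of order $k-1$ have time increments $o(h^{1/2})$. Case (b) is due to \cite{DJ26}, and our proof covers it at no extra cost. The exception it makes is necessary.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $-1<\al\le0$, $m=1$, and $A=I$. There are time-independent data $\bg$, belonging to $\cH^0_\theta$ for every $\theta>\al$, and a solution of \eqref{eq:pde} whose gradient is unbounded in every neighborhood of the origin.
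\end{theorem}

Together, the two theorems settle the problem for all $k\ge1$, $\al>-1$, and $\theta\in(-1,\infty]$:
\begin{quote}
\emph{the condition $A,\bg\in\cH_\theta^{k-1}$ implies $u\in\oC^k$ if and only if $k\ge2$, or $\al>0$, or $\theta\le\al$.}
\end{quote}
For every $k$, hypothesis (a) is strictly weaker than that of \cite{DJ26}; see Remark~\ref{rem:strict}.

\begin{remark}\label{rem:Dn}
The conclusion in \cite{DJ26} lists two further properties. The first is the equicontinuity of the quotients $(\cD u)^h$ for $\cD$ of order $k-1$. It follows from their uniform decay and the bound $|(\cD u)^h(X)-(\cD u)^h(Y)|\le Ch^{-1/2}|X-Y|$.

The second is the continuity of $D_n^ku$ in $X'$. This does not follow from a partially DMO condition, whatever $k$ and $\theta$ are; see Remark~\ref{rem:disc}. Its correct replacement is the continuity of $D_n^{k-1}U$. Solving for $D_n^ku$, one recovers the continuity in $X'$ whenever $D_n^{k-1}A$ and $D_n^{k-1}\bg$ are continuous in $X'$.
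\end{remark}

We use Campanato's method with the comparison functions of \cite{Don12,DX21,DJ26}. In place of the weak type-$(1,1)$ estimates of \cite{DK17,DJ26}, we measure the excess of $u$ in $L^1$ and bound the error by duality. The conormal flux of the adjoint solution vanishes on the boundary, so the normal part of the error gains almost a factor $x_n$. The tangential part only depends on the oscillation in $x'$. For $\al>0$, both can therefore be summed over layers parallel to the boundary. A quadratic error remains, which we handle by running the iteration twice, first with the square root of the Dini modulus.

In \cite{DJ26}, the passage to $k=2$ rests on a Dini decay of $u^h$. That decay is false under the natural hypothesis when $\al>0$ (Remark~\ref{rem:strict}). We keep the quotient $u^h$ from \cite{DJ26}, but only estimate its averages at distance at least $h^{1/2}$ from the boundary. We do not address the question of \cite{DJ26} on the boundary Harnack principle with DMO coefficients.

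\subsection{Notation and structure of the paper}\label{sec:not}
Points are written $X=(t,x)=(X',x_n)$, and $|X|=|t|^{1/2}+|x|$. Repeated Greek indices are summed from $1$ to $n$, and repeated Latin ones from $1$ to $n-1$. The height of a center $X_0$ is always denoted by $d=(x_0)_n\ge0$. We set
\[
Q_r'(X_0')=(t_0-r^2,t_0)\times B_r'(x_0'),\qquad Q_r(X_0)=Q_r'(X_0')\times(d-r,d+r),
\]
and $Q_r^+(X_0)=Q_r(X_0)\cap\{x_n>0\}$. In the proofs we omit the center when it is clear. The cylinder is \emph{interior} if $d\ge2r$. Since $\mu_\theta(Q_r^+(X_0))\approx r^{n+2}(d+r)^\theta$, we have $\eta_f^{\theta'}\le C\eta_f^\theta$ for $\theta\le\theta'\le\infty$. The mean of $f(t,\cdot,x_n)$ over $B_r'(x_0')$ is denoted by $f^\flat(t,x_n)$.

The derivative $\cD=D_x^a\partial_t^b$ has \emph{order} $|a|+2b$, and
\[
f^h(t,x):=h^{-1/2}\big(f(t,x)-f(t-h,x)\big).
\]
For noninteger $l>0$, $\Lambda^l$ is the parabolic H\"older class $C^{l/2,l}$. For $k\ge0$ we define the following classes; conditions on order $k-1$ are void if $k=0$.
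\begin{itemize}
\item $f\in\cH^k_\theta$ if its derivatives of order at most $k$ are bounded, the quotients $(\cD f)^h$ with $\cD$ of order $k-1$ are uniformly bounded, and one Dini function dominates $\eta^\theta_F$ for all these quotients $F$ and all derivatives $F$ of order $k$.
\item $f\in\cC^k$ if its derivatives of order at most $k$ are continuous up to the boundary, and $(\cD f)^h\to0$ uniformly as $h\to0$ for $\cD$ of order $k-1$.
\item $f\in\oC^k$, $k\ge1$, if the same holds except that $D_n^kf$ is merely bounded.
\end{itemize}
The classes $\cC^k$ and $\oC^k$ are preserved by products and smooth compositions, and $\oC^k\subset\cC^{k-1}$.

All classes are local: the conditions are imposed in $Q_R^+$ for each $R<1$, and for small $h$. In the proofs we fix $R$, take centers in $\overline{Q_R^+}$ and radii below a small number $r_0$, and use the hypotheses in a slightly larger cylinder. Constants never depend on the center, the radius, or $h$.

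Section~\ref{sec:prel} contains the preliminary lemmas. Theorem~\ref{thm:main} is proved for $k=1$ in Section~\ref{sec:first} and for $k\ge2$ in Section~\ref{sec:high}. The examples are in Section~\ref{sec:ex}.

\section{Preliminary lemmas}\label{sec:prel}

Fix $\be\in(0,1)$. Let $\si=\frac14\min\{1,\al\}$ if $\al>0$ and $\si=\frac14(1+\al)$ otherwise, and put
\[
\nu_r(x_n):=\min\{1,x_n/r\}^{1-\si}.
\]
A \emph{modulus} is a positive Dini function $\om$ with
\begin{equation}\label{eq:mod}
(s/r)^\be\om(r)\le\om(s)\le(r/s)^\si\om(r),\qquad0<s\le r\le1.
\end{equation}
We write $\Omega(r)=\int_0^r\om(s)\,ds/s$. Then $\Omega(r)/r$ is nonincreasing, and $\sum_{j\ge0}\om(\ka^jr)\le C_\ka\Omega(r)$ for $0<\ka<1$. Every Dini function $\eta$ generates the modulus
\begin{equation}\label{eq:omega}
\om(r)=r^\be+\int_0^1\min\{(s/r)^\si,(r/s)^\be\}\,\eta(s)\frac{ds}s,
\end{equation}
for which $\Omega(r)\le C\big(r^\be+\int_0^r\eta(s)s^{-1}ds+r^\be\int_r^1\eta(s)s^{-1-\be}ds\big)$.

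\begin{lemma}\label{lem:chain}
Suppose $\eta_f^\infty\le\eta$. Let $s\le r$, let $I\subset[s,\infty)$ be an interval of length at least $2s$, and let $S=Q_r'\times I$. For $Y'=(\tau,y')$ with $\tau\le0$,
\[
\fint_S|f(X'+Y',x_n)-f(X)|\,dX\le C\Big(1+\frac{|\tau|}{s^2}+\frac{|y'|}s\Big)\eta(s).
\]
Consequently, $\fint_S|f-\bar f|\,dX\le C(r/s)^2\eta(s)$ and $\fint_S|f-f^\flat|\,dX\le C(r/s)\eta(s)$.
\end{lemma}

\begin{proof}
If $|\tau|\le s^2/2$ and $|y'|\le s/2$, then $Q'_{s/2}(Z')$ and its translate by $Y'$ both lie in $Q_s'(Z')$. The estimate follows by covering $S$, with bounded overlap, by sets $Q'_{s/2}(Z')\times I'$, where $I'\subset I$ has length $2s$. A general $Y'$ is split into equal steps of this size. Averaging in $Y'$ gives the last two estimates.
\end{proof}

In particular, $\eta_f^\infty(r)\le C\eta(s)$ for $r/2\le s\le r$. For finite $\theta$, inclusion of cylinders gives $\eta_f^\theta(r)\le C\eta_f^\theta(s)$ for $r\le s\le2r$. Averaging in $s$, we see that $\eta_f^\theta\le\eta$ implies $\eta_f^\theta\le C\om$ with $\om$ as in \eqref{eq:omega}. We may therefore assume that the Dini functions in our hypotheses are moduli.

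\begin{lemma}\label{lem:osc}
Let $f$ be bounded with $\eta_f^\theta\le\om$, where either $\theta=\al$, or $\al>0$ and $\theta=\infty$. On every cylinder $Q=Q_r^+(X_0)$,
\[
\fint_Q\big(\nu_r|f-\bar f|+|f-f^\flat|\big)d\mu\le C\om(r),\qquad\fint_Q|f-\bar f|^2d\mu\le C\om(r)^{1/2}.
\]
If $\theta=\al$ or $Q$ is interior, the last bound improves to $C\om(r)$.
\end{lemma}

\begin{proof}
If $\theta=\al$ or $Q$ is interior, the claims follow from the definition. Otherwise $Q$ is covered by the layers $L_s=Q_r'\times(s,3s)$, $s=2^{-j}r$, $j\ge0$, and $\mu(L_s)\le C(s/r)^{1+\al}\mu(Q)$. By Lemma~\ref{lem:chain} and \eqref{eq:mod},
\begin{equation}\label{eq:layer}
\fint_{L_s}|f-\bar f|\,dX\le C\Big(\frac rs\Big)^{2+\si}\om(r),\qquad\fint_{L_s}|f-f^\flat|\,dX\le C\Big(\frac rs\Big)^{1+\si}\om(r).
\end{equation}
Hence the first integral is at most $C\om(r)\sum_s(s/r)^{\al-2\si}$. As $f$ is bounded, the mean of $|f-\bar f|^2$ over $L_s$ is at most $C(r/s)^{1+\si/2}\om(r)^{1/2}$. So the second integral is at most $C\om(r)^{1/2}\sum_s(s/r)^{\al-\si/2}$. Both series converge.
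\end{proof}

We turn to estimates for solutions. A solution in $Q_r^+(X_0)$ is defined with test functions in $C_c^\infty(Q_r(X_0))$. For such a solution and $0<a<1$, we have the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\Big(\fint_{Q_{ar}^+}\big(r^{-2}|u|^2+|\D u|^2\big)d\mu\Big)^{1/2}\le\frac{C_a}r\fint_{Q_r^+}|u|\,d\mu+C_a\Big(\fint_{Q_r^+}|\bg|^2d\mu\Big)^{1/2}.
\end{equation}
This form is standard. The energy inequality and the weighted parabolic embedding \cite[Lemma~3.1]{DP23} bound $u$ in $L^q(\mu)$, for some $q>2$, by the $L^2(\mu)$ norms of $u$ and $\bg$ in a larger cylinder. One then interpolates $L^2$ between $L^1$ and $L^q$ and applies the iteration lemma \cite[Chapter~V, Lemma~3.1]{Gia83}.

The next estimates are due to \cite{DP23} for equations and to \cite{BD25} for systems. We include a proof of the version we need.

\begin{lemma}\label{lem:frozen}
Let $v$ be a solution in $Q_r^+(X_0)$ with coefficients $\bar A=\bar A(x_n)$ and zero data. Put $V=\bar A^{n\de}D_\de v$ and $K=r^{-1}\fint_{Q_r^+}|v|\,d\mu$. Then, in $Q_{r/2}^+$,
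\begin{gather*}
|\D v|+r|\partial_tv|+r|\D\D_{x'}v|+r^2|\D\partial_tv|+r|x_n^{-\al}D_n(x_n^\al V)|\le CK,\\
|V|\le CK\min\{1,x_n/r\}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $r=K=1$ and normalize $\mu(Q_1^+)=1$. After mollifying in $X'$, we may assume that all derivatives $\cD v$ with respect to $X'$ are solutions. Test the system with $\partial_tv$ times a cutoff, and apply the energy inequality to $v$ and $\partial_tv$. For $a<b<1$ this gives
\[
\|\partial_tv\|^2_{L^2(Q_a^+,\mu)}\le C(b-a)^{-2}\|v\|_{L^2(Q_b^+,\mu)}\|\partial_tv\|_{L^2(Q_b^+,\mu)} .
\]
By the iteration lemma, \eqref{eq:cacc}, and induction, all $\cD v$ and $\D\cD v$ are bounded in $L^2(Q^+_{15/16},\mu)$. By the Sobolev embedding in $X'$, the functions
\[
m_\cD(x_n)=\sup_{Q'_{3/4}}\big(|\cD v|+|\D\cD v|\big)
\]
are bounded in $L^2(x_n^\al dx_n)$. We also have
\[
D_n(x_n^\al V)=x_n^\al(\partial_tv-\bar A^{i\de}D_iD_\de v),\qquad D_nv=(\bar A^{nn})^{-1}(V-\bar A^{nj}D_jv).
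\]
If $d\ge7/8$, the Sobolev embedding in $x_n$ bounds all $\cD v$ and $\cD V$ in $Q_{3/4}$, and the lemma follows.

If $d<7/8$, we integrate $D_n(x_n^\al\cD V)$ upward from $x_n=0$, where $x_n^\al\cD V$ vanishes, and $D_n\cD v$ downward from a height of order one. The Cauchy--Schwarz inequality gives $m_\cD\le C_\cD x_n^{-p}$ for all $\cD$, with $p=(1+\al)/2$. If these bounds hold for some $p\in(0,1+\al)$, the same two integrations give them with $(p-\frac12)^+$ in place of $p$. After finitely many steps all $m_\cD$ are bounded. One more integration gives $|V|\le Cx_n$.
\end{proof}

The following lemma replaces the weak type estimates. The way of writing the data is taken from \cite{DX21} and \cite[Lemma~2.4]{DJ26}.

\begin{lemma}\label{lem:dual}
Let $Q=Q_r^+(X_0)$, $\bar A=\bar A(x_n)$, and $f=(f',f^n)\in L^2(Q,\mu)$. Set $F^i=f^i+\bar A^{in}f^n$ and $F^n=\bar A^{nn}f^n$. There is a solution $w$ in $Q$, with coefficients $\bar A$ and data $F$, such that
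\[
\fint_Q|w|\,d\mu\le Cr\fint_Q\big(|f'|+\nu_r|f^n|\big)d\mu .
\]
\end{lemma}

\begin{proof}
Extend $\bar A$ by the identity. Let $w$ be the energy solution in $(t_0-r^2,t_0)\times\R^n_+$ with data $F\chi_Q$ and zero initial value. Given $\psi$ supported in $Q$ with $|\psi|\le1$, let $\phi$ be the energy solution of the adjoint conormal problem
\[
-\partial_t\phi-x_n^{-\al}D_\de\big(x_n^\al(\bar A^{\g\de})^TD_\g\phi\big)=\psi,\qquad\phi=0\text{ for }t\ge t_0 .
\]
Its conormal flux is $V=(\bar A^{\g n})^TD_\g\phi$, and
\[
\int_Qw\cdot\psi\,d\mu=\int_QF^\g\cdot D_\g\phi\,d\mu=\int_Q\big(f^i\cdot D_i\phi+f^n\cdot V\big)d\mu .
\]
It suffices to show that $|\D\phi|\le Cr$ and $|V|\le Cr^\si x_n^{1-\si}$ almost everywhere in $Q$.

Fix $Y=(s,y)\in Q$. Let $S_j$ be the cylinder $Q^+_{r_j}(Y)$, $r_j=2^{1-j}r$, reflected in time about $s$. Then $S_0\supset Q\cap\{t>s\}$. Let $\phi_j$ be the adjoint solution with right-hand side $\psi\chi_{S_j\setminus S_{j+1}}$, and $V_j$ its flux. The energy inequality on $(s,s+r_j^2)$ gives
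\[
\int_{S_j}\big(r_j^{-2}|\phi_j|^2+|\D\phi_j|^2\big)d\mu\le Cr_j^2\mu(S_j).
\]
We apply Lemma~\ref{lem:frozen} in $S_{j+1}$ with time reversed. In $S_{j+2}$ it yields $|\D\phi_j|\le Cr_j$ and $|V_j|\le C\min\{r_j,x_n\}\le Cr_j^\si x_n^{1-\si}$. By the same energy inequality, the mean square of $\D(\phi-\sum_{j<J}\phi_j)$ over $S_{J+1}$ is at most $Cr_J^2$. Summing in $j$ and letting $J\to\infty$ proves both bounds at every Lebesgue point $Y$ of $\D\phi$ and $V$.
\end{proof}

\section{Schauder type estimates}\label{sec:first}

Write $\ba=(A,\bg)$ and $\bz=(\D_{x'}u,U)$. The case $k=1$ of Theorem~\ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:first}
Let $\theta=\al$, or let $\al>0$ and $\theta=\infty$. Suppose that $u$ solves \eqref{eq:pde}, that $\|u\|_{L^1(\mu)}+\|\bg\|_{L^\infty}\le1$, and that $\eta_\ba^\theta\le\om$ for a modulus $\om$. Then, for $X,Y\in Q_R^+$ with $|X-Y|\le1$,
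\[
|\D u(X)|\le C,\qquad|\bz(X)-\bz(Y)|\le C\,\Omega(|X-Y|),
\]
where $C=C(n,m,\lambda,\al,\be,R,\om)$. Moreover, $u\in\oC^1$.
\end{theorem}

\subsection{Continuity of the tangential gradient and the flux}
For $z=(z_1,\dots,z_n)\in(\R^m)^n$ put
\[
N(\ba,z)=(A^{nn})^{-1}(z_n+g^n-A^{nj}z_j),\qquad T^i(\ba,z)=A^{ij}z_j+A^{in}N(\ba,z)-g^i .
\]
These maps are affine in $z$ and smooth in $\ba$, and
\begin{equation}\label{eq:NT}
D_nu=N(\ba,\bz),\qquad A\D u-\bg=(T(\ba,\bz),U).
\end{equation}

A \emph{slope} is a function $\ell(x_n)=(\ell',x_n^{-\al}\ell_n)$ with constant $\ell'\in(\R^m)^{n-1}$ and $\ell_n\in\R^m$. It is \emph{admissible} for $Q_r^+(X_0)$ if $\ell_n=0$ or the cylinder is interior. We write $|\ell|=|\ell(d)|$; this is comparable to $|\ell(x_n)|$ throughout the cylinder. Given $\bar\ba=(\bar A,\bar\bg)$ depending only on $x_n$, a \emph{profile} for $\bar\ba$ with slope $\ell$ is a function
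\[
P(x)=c+\ell'\cdot x'+\int_d^{x_n}N(\bar\ba(s),\ell(s))\,ds .
\]
Its conormal flux is $x_n^{-\al}\ell_n$. So if $\ell$ is admissible, $P$ is a solution with coefficients $\bar A$ and data $\bar\bg$.

The first lemma uses no regularity of $\ba$.

\begin{lemma}\label{lem:step}
Let $u$ be a solution in $Q_r^+(X_0)$, and let $\bar\ba(x_n)$ be bounded with $\bar A$ satisfying \eqref{eq:ell}. For a bounded function $\Gamma(t,x_n)$ set
\begin{gather*}
f'=T(\bar\ba,\bz)-T(\ba,\bz),\qquad f^n=N(\ba,\bz)-N(\bar\ba,\bz),\\
\cE=\fint_{Q_r^+}\big(|f'-\Gamma|+\nu_r|f^n|\big)d\mu .
\end{gather*}
Let $P$ be a profile for $\bar\ba$ with admissible slope $\ell$, and let $E=r^{-1}\fint_{Q_r^+}|u-P|\,d\mu$. For each $\ka\in(0,\frac12]$ there is a profile $P_1$ for $\bar\ba$, with slope $\ell_1$ admissible for $Q_{\ka r}^+$, such that
\[
\frac1{\ka r}\fint_{Q_{\ka r}^+}|u-P_1|\,d\mu\le C_0\ka E+C_\ka\cE,\qquad|\ell_1-\ell|\le C_0(E+\cE).
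\]
Here $C_0$ depends only on $n,m,\lambda,\al$.
\end{lemma}

\begin{proof}
Since $D_nu=N(\bar\ba,\bz)+f^n$, \eqref{eq:NT} gives
\[
(\bar A\D u-\bar\bg)-(A\D u-\bg)=(f^i+\bar A^{in}f^n,\ \bar A^{nn}f^n).
\]
Thus $u-P$ is a solution with coefficients $\bar A$ and these data. The field $(\Gamma,0)$ is divergence free, so we may replace $f'$ by $f'-\Gamma$. By Lemma~\ref{lem:dual}, $u-P=v+w$, where $\fint_{Q_r^+}|w|\,d\mu\le Cr\cE$ and $v$ is as in Lemma~\ref{lem:frozen} with $K\le E+C\cE$.

Let $q$ be the slope with $q'=\D_{x'}v(X_0)$, and with $q_n=d^\al V(X_0)$ if $Q_{\ka r}^+$ is interior and $q_n=0$ otherwise. Then $|q|\le CK$. Lemma~\ref{lem:frozen} gives
\[
|(\D_{x'}v,V)-q|\le C\ka K,\qquad|\partial_tv|\le CK/r\qquad\text{in }Q_{\ka r}^+ .
\]
If $Q_{\ka r}^+$ is not interior, we used here that $x_n<3\ka r$. Let $\tilde P$ be the profile for $(\bar A,0)$ with slope $q$ and $\tilde P(x_0)=v(X_0)$. In $Q_{\ka r}^+$ we have $|\D(v-\tilde P)|\le C\ka K$, and hence $|v-\tilde P|\le C\ka^2rK$. The profile $P_1=P+\tilde P$ has the required properties.
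\end{proof}

In the rest of this section we assume the hypotheses of Theorem~\ref{thm:first} and take $\bar\ba=\bar\ba_{X_0,r}$. For an admissible slope $\ell$ define
\[
E=E(X_0,r,\ell):=\min_P\frac1r\fint_{Q_r^+(X_0)}|u-P|\,d\mu,\qquad M:=1+|\ell|,
\]
where $P$ runs over the profiles for $\bar\ba$ with slope $\ell$. The function $u-P$ is a solution with coefficients $A$ and data $F=\bg-\bar\bg-(A-\bar A)\D P$. We have $|F|\le CM|\ba-\bar\ba|$ and $|\bz-\ell|\le C|\D(u-P)|+|F|$. Therefore \eqref{eq:cacc} gives
\begin{equation}\label{eq:z}
\Big(\fint_{Q_{r/2}^+}|\bz-\ell|^2d\mu\Big)^{1/2}\le CE+CM\Big(\fint_{Q_r^+}|\ba-\bar\ba|^2d\mu\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:refreeze}
Suppose $Q_\rho^+(Y)\subset Q_r^+(X_0)$ and $\rho\ge\ka r$. Let $P$ be a profile for $\bar\ba_{X_0,r}$ whose slope $\ell$ is admissible for $Q_\rho^+(Y)$. Then
\[
E(Y,\rho,\ell)\le\frac1\rho\fint_{Q_\rho^+(Y)}|u-P|\,d\mu+C_\ka\,\om(r)(1+|\ell|).
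\]
\end{lemma}

\begin{proof}
Let $(a,b)=((y_n-\rho)^+,y_n+\rho)$. Choose a profile for $\bar\ba_{Y,\rho}$ with slope $\ell$ whose difference $\psi(x_n)$ from $P$ vanishes at $b$. Then
\[
|\psi'|\le C(1+|\ell|)\,|\bar\ba_{Y,\rho}-\bar\ba_{X_0,r}|\le C_\ka(1+|\ell|)\fint_{Q_r'(X_0')}|\ba-\bar\ba_{X_0,r}|\,dX' .
\]
By Fubini's theorem,
\[
\int_a^b|\psi|x_n^\al\,dx_n\le\int_a^b|\psi'(s)|\int_a^sx_n^\al\,dx_n\,ds\le C\int_a^b|\psi'(s)|\min\{s,\rho\}s^\al\,ds .
\]
Since $\min\{s,\rho\}\le r\nu_r(s)$, Lemma~\ref{lem:osc} completes the proof.
\end{proof}

\begin{lemma}\label{lem:J}
There is $\ka\in(0,\frac18]$ with the following property. Let $\ell$ be admissible for $Q_r^+(X_0)$, and put
\[
J=\fint_{Q^+_{r/4}}|\ba-\bar\ba|\,|\bz-\ell|\,d\mu .
\]
Then there is a slope $\ell_1$, admissible for $Q_{\ka r}^+$, such that
\begin{align*}
E(X_0,\ka r,\ell_1)&\le\tfrac14\ka^\be E+C\big(\om(r)(M+E)+J\big),\\
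|\ell_1-\ell|&\le C\big(E+\om(r)M+J\big).
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step} in $Q_{r/4}^+$ with ratio $4\ka$, with $\bar\ba=\bar\ba_{X_0,r}$, and with $\Gamma=T(\bar\ba,\ell)-T(\ba^\flat,\ell)$. Replacing $\bz$ by $\ell$ changes $f$ by at most $C|\ba-\bar\ba||\bz-\ell|$. After this replacement, $|f'-\Gamma|\le CM|\ba-\ba^\flat|$ and $|f^n|\le CM|\ba-\bar\ba|$. Hence $\cE\le C(\om(r)M+J)$ by Lemma~\ref{lem:osc}. Now fix $\ka$ so small that the coefficient of $E$, which is a fixed multiple of $\ka$, is at most $\ka^\be/4$. Finally, apply Lemma~\ref{lem:refreeze} to $P_1$.
\end{proof}

Let $\tau$ be either $\om$ or $\om^{1/2}$. Suppose that, for all cylinders and all admissible slopes,
\begin{equation}\label{eq:Jtau}
J\le C\tau(r)^{1/2}\big(E+\tau(r)^{1/2}M\big).
\end{equation}
If $r_0$ is small, we can then iterate Lemma~\ref{lem:J}, starting from any $(X_0,r,\ell)$. With $r_j=\ka^jr$ and $\ell_0=\ell$, we obtain slopes $\ell_j$ such that $E_j=E(X_0,r_j,\ell_j)$ satisfies
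\begin{equation}\label{eq:iter}
\begin{aligned}
E_{j+1}&\le\tfrac12\ka^\be E_j+C_1\tau(r_j)(1+|\ell_j|),\\
|\ell_{j+1}-\ell_j|&\le C_1E_j+C_1\tau(r_j)(1+|\ell_j|),
\end{aligned}
\end{equation}
for some $C_1\ge1$. Set $S_j=2C_1E_j+|\ell_j-\ell|$. Then
\begin{equation}\label{eq:S}
S_{j+1}\le S_j+C_2\tau(r_j)(M+S_j),\qquad M+S_j\le(M+S_0)\prod_{i<j}\big(1+C_2\tau(r_i)\big).
\end{equation}

\begin{lemma}\label{lem:key}
Estimate \eqref{eq:Jtau} holds with $\tau=\om$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality, \eqref{eq:z}, and Lemma~\ref{lem:osc} give \eqref{eq:Jtau} with $\tau=\om^{1/2}$ in all cases. They give it with $\tau=\om$ if $\theta=\al$ or the cylinder is interior. It remains to treat $\al>0$, $\theta=\infty$, and $d<2r$. Then $\ell_n=0$. Put $B=E+\om(r)^{1/2}M$.

\smallskip\noindent\emph{Step 1.} Let $Y\in\overline{Q_{r/4}^+(X_0)}$. By Lemma~\ref{lem:refreeze}, $E(Y,r/2,\ell)\le CB$. We run the iteration with $\tau=\om^{1/2}$ from $(Y,r/2,\ell)$, and write $\rho_j=\ka^jr/2$. For small $r_0$ we have $1+C_2\tau\le\ka^{-\si/2}$ on $(0,r_0]$. Moreover, $\tau(\rho_j)\le C\ka^{-j\si/2}\om(r)^{1/2}$ by \eqref{eq:mod}. So \eqref{eq:S} gives first $\tau(\rho_j)(M+S_j)\le C\ka^{-j\si}B$, and then $S_j\le C\ka^{-j\si}B$.

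If $Q_{\rho_j}(Y)$ is interior, we apply \eqref{eq:z} there with the slope $\ell_j$, together with the improved bound in Lemma~\ref{lem:osc}. This yields
\begin{equation}\label{eq:whit}
\Big(\fint_{Q_{\rho_j/2}(Y)}|\bz-\ell|^2dX\Big)^{1/2}\le CS_j+C\om(\rho_j)^{1/2}(M+S_j)\le C\Big(\frac r{\rho_j}\Big)^\si B .
\end{equation}

\noindent\emph{Step 2.} Let $L_s$ be one of the layers in the proof of Lemma~\ref{lem:osc}, and take the first $j$ with $\rho_j\le s/2$. We can cover $L_s\cap Q_{r/4}^+$ by $C(r/s)^{n+1}$ cylinders as in \eqref{eq:whit}. Hence
\[
\frac1{|L_s|}\int_{L_s\cap Q_{r/4}^+}|\bz-\ell|^2dX\le C(r/s)^{2\si}B^2 .
\]
We apply the Cauchy--Schwarz inequality in each layer, and use \eqref{eq:layer} and the boundedness of $\ba$. This gives
\[
J\le C\sum_s\Big(\frac sr\Big)^{1+\al}\Big(\frac rs\Big)^{1+\si/2}\om(r)^{1/2}\Big(\frac rs\Big)^\si B\le C\om(r)^{1/2}B,
\]
because $\al>3\si/2$.
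\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}: the estimates in space]
We use \eqref{eq:iter} and \eqref{eq:S} with $\tau=\om$. The products in \eqref{eq:S} are now bounded, so $S_j\le C(E+M\Omega(r))$. Since $\om(r_{j+1})\ge\ka^\be\om(r_j)$, the ratios $E_j/\om(r_j)$ are bounded as well. If $X_0$ is a Lebesgue point of $\bz$, then \eqref{eq:z} shows that $\ell_j(d)\to\bz(X_0)$. Therefore, for every admissible $\ell$,
\begin{equation}\label{eq:point}
|\bz(X_0)-\ell(d)|\le C\big(E(X_0,r,\ell)+(1+|\ell|)\Omega(r)\big).
\end{equation}

From now on we start the iteration with $r=r_0$ and $\ell=0$. Then
\begin{equation}\label{eq:decay}
E_j\le C\om(r_j),\qquad|\ell_j|\le C,\qquad|\ell_{j+1}-\ell_j|\le C\om(r_j).
\end{equation}
In particular, $\bz$ and $\D u$ are bounded. The last component of $\ell_j$ vanishes as long as $r_j>d/2$. Hence its value at $d$ is at most $C\Omega(d)$ for every $j$.

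Let $X_0$ and $Y$ be Lebesgue points with $\rho=|X_0-Y|\le r_0/2$, where $X_0$ is the later one. Choose $j$ with $2\rho\le r_j<2\rho/\ka$. Then $Q_{r_j/2}^+(Y)\subset Q_{r_j}^+(X_0)$, and Lemma~\ref{lem:refreeze} gives $E(Y,r_j/2,\ell_j)\le C\om(r_j)$. Applying \eqref{eq:point} at both points, we get
\[
|\bz(X_0)-\bz(Y)|\le C\Omega(\rho)+|\ell_j(d)-\ell_j(y_n)| .
\]
The last term is zero unless $d\ge2r_j$. In that case it is at most $C(\rho/d)\Omega(d)\le C\Omega(\rho)$.
\end{proof}

\subsection{Regularity in time}
\begin{proof}[End of the proof of Theorem~\ref{thm:first}]
Let $P_j$ be a profile that attains $E_j$. By \eqref{eq:decay}, $|\D P_j|\le C$, and the mean oscillation of $u$ on every cylinder of radius $r$ is at most $Cr$. Since $\mu$ is doubling, Campanato's lemma gives $|u(X)-u(Y)|\le C|X-Y|$. The function $u-P_j$ satisfies the same bound. Comparing its values with its means over cylinders of radius $\ep r_j$, we find
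\[
\sup_{Q_{r_j/2}^+}|u-P_j|\le C\ep r_j+C_\ep r_j\om(r_j),\qquad0<\ep<\tfrac12 .
\]
Since $P_j$ does not depend on $t$, the choice $r_j\approx h^{1/2}$ gives $|u^h(X_0)|\le C\ep+C_\ep\om(h^{1/2})$. Hence $u^h\to0$ uniformly.
\end{proof}

\section{Higher order Schauder type estimates}\label{sec:high}

We use one result of \cite{DJ26}, the Schauder estimate in H\"older spaces \cite[Theorem~4.1]{DJ26} (for equations, see also \cite{AFV24,AFV25}). It states that if $l>0$ is not an integer and $A,\bg\in\Lambda^l$, then every solution of \eqref{eq:pde} belongs to $\Lambda^{l+1}$. In particular,
\begin{equation}\label{eq:holder}
A,\bg\in\cH_\infty^{k-1},\ k\ge2\quad\Longrightarrow\quad\D u\in\Lambda^{k-3/2}.
\end{equation}

\subsection{The classes \texorpdfstring{$\cH^k_\infty$}{H}}
We first show that, for $k\ge1$, the only derivative of order $k$ of a function in $\cH_\infty^k$ that can be rough in $x_n$ is $D_n^k$.

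\begin{lemma}\label{lem:full}
Let $F$ be bounded, and suppose $\inf_c\fint_Q|F-c|\,dX\le\om(r)$ for all interior cylinders $Q$ of radius $r$. Then $\inf_c\fint_Q|F-c|\,d\mu\le C\om(r)$ for all cylinders $Q$ of radius $r$. In particular, $F\in\cC^0\cap\cH^0_\al$.
\end{lemma}

\begin{proof}
Let $d<2r$, and put $W(Y',s)=Q_s'(Y')\times(s,3s)$ for $Y'\in\overline{Q_r'(X_0')}$. Let $c$ be the mean of $F$ over $W(X_0',r)$. A chain of boundedly many overlapping interior cylinders shows that the mean over $W(Y',r)$ differs from $c$ by at most $C\om(r)$. The means over $W(Y',s)$ and $W(Y',2s)$ differ by at most $C\om(s)$. So, for $s=2^{-j}r$, \eqref{eq:mod} gives
\[
\fint_{W(Y',s)}|F-c|\,dX\le C(r/s)^\si\om(r).
\]
We sum over the layers, using $1+\al>\si$. The continuity follows from Campanato's lemma, since $\om$ is a Dini function.
\end{proof}

\begin{lemma}\label{lem:coef}
If $f\in\cH^1_\infty$, there is a modulus $\om$ such that, on all interior cylinders $Q$ of radius $r$,
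\begin{equation}\label{eq:coef}
\inf_c\fint_Q|\D_{x'}f-c|\,dX\le\om(r),\qquad\fint_Q|f^{r^2}|\,dX\le\om(r).
\end{equation}
If $f\in\cH_\infty^2$, the first bound also holds for $\partial_tf$. Moreover, $\cH_\infty^k\subset\oC^k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
For $d\ge0$, let $I=(d+r,d+6r)$ and $S=Q'_{3r}\times I$. Suppose that $\eta_F^\infty\le\om$. Let $b(x_n)$ be the integral of $F(\cdot,x_n)$ against a probability density on $Q'_{3r}$ that is bounded by $Cr^{-n-1}$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:b}
\inf_c\fint_S|F-c|\,dX\le C\om(r)+\int_I|b'|\,dx_n .
\end{equation}
For $F=D_if$ with $i<n$, and for $F=f^{r^2}$, we choose respectively
\[
b=\frac1r\fint_{Q_r'}\big(f(t,x+re_i)-f(t,x)\big)dX',\qquad b=\fint_{Q_r'}f^{r^2}dX' .
\]
In both cases Lemma~\ref{lem:chain}, applied to $D_nf$, gives $\int_I|b'|\le C\om(r)$. This proves the first bound in \eqref{eq:coef}. It also shows that the mean oscillation of $f^{r^2}$ on $S$ is at most $C\om(r)$.

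Let $a(r)$ be the mean of $f^{r^2}$ over $Q_r'\times(d+r,d+3r)$. The identity
\begin{equation}\label{eq:four}
f^{4r^2}(t,x)=\frac12\sum_{i=0}^3f^{r^2}(t-ir^2,x)
\end{equation}
shows that $|a(2r)-2a(r)|\le C\om(r)$. As $a$ is bounded and $\be<1$, iteration and \eqref{eq:mod} give
\[
|a(r)|\le Cr+C\sum_{2^jr\le r_0}2^{-j}\om(2^jr)\le C\om(r).
\]
The second bound in \eqref{eq:coef} follows.

If $f\in\cH_\infty^2$, we use \eqref{eq:b} with $F=\partial_tf$ and $b=r^{-1}\fint_{Q_r'}f^{r^2}dX'$. The second bound in \eqref{eq:coef}, applied to $D_nf\in\cH^1_\infty$, gives $\int_I|b'|\le C\om(r)$.

Next let $f\in\cH_\infty^1$ and $\rho=h^{1/2}/L$, where $L$ is a positive integer. Compare $f^h(X)$ with its mean over $Q_\rho(X+2\rho e_n)$, and split the time step $h$ into $L^2$ steps $\rho^2$. Since $f$ is Lipschitz for the parabolic distance, \eqref{eq:coef} gives $|f^h(X)|\le C/L+CL\om(\rho)$. Thus $f^h\to0$ uniformly.

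Finally, every derivative of order $k$ of $f\in\cH_\infty^k$, other than $D_n^kf$, is of the form $D_i\tilde f$ with $i<n$ and $\tilde f\in\cH_\infty^1$, or $\partial_t\tilde f$ with $\tilde f\in\cH^2_\infty$. It is continuous by Lemma~\ref{lem:full}.
\end{proof}

\begin{lemma}\label{lem:prod}
If $f\in\cH_\theta^k$ and $w\in\Lambda^{k+1/2}$, then $fw\in\cH_\theta^k$.
\end{lemma}

\begin{proof}
If $v\in\Lambda^{3/2}$, then $|v^h|\le Ch^{1/4}$ and $|v^h(X)-v^h(Y)|\le C|X-Y|^{1/2}$ for $|X-Y|\le h^{1/2}$. So $v^h$ is bounded in $\Lambda^{1/2}$, uniformly in $h$. By the Leibniz rule, each derivative or quotient of $fw$ in the definition of $\cH^k_\theta$ therefore equals $Fw$ plus a term bounded in $\Lambda^{1/2}$, where $F$ is the corresponding function for $f$. It remains to note that $\eta^\theta_{Fw}(r)\le C\eta_F^\theta(r)+Cr^{1/2}$.
\end{proof}

\subsection{The time derivative}
The following lemma is the main step for $k=2$.

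\begin{lemma}\label{lem:time}
If $A,\bg\in\cH_\infty^1$ and $u$ solves \eqref{eq:pde}, then $\partial_tu\in\cC^0$.
\end{lemma}

\begin{proof}
Fix $X_0$ and a small $r$, and let $h=r^2$. Put
\[
A_0=A(X_0),\qquad G=\bg-A\D u(X_0),\qquad\Xi=(A-A_0)(\D u-\D u(X_0)).
\]
Up to a constant, $A\D u-\bg=A_0\D u-G+\Xi$. Hence $u^h$ is a solution with constant coefficients $A_0$ and data $F=G^h-\Xi^h$. By \eqref{eq:holder}, $|u^h|\le C$ and
\begin{equation}\label{eq:Xi}
|\Xi^h|\le C\rho r^{-1/2}\quad\text{in }Q_\rho^+(X_0),\qquad r\le\rho\le r_0 .
\end{equation}
Also, $G$ satisfies \eqref{eq:coef} with a modulus $\om$ independent of $X_0$. Set
\[
p=\max\{3/4,-\al\}<1,\qquad\tilde\om(r)=\om(r)+r^{1/4}.
\]

\noindent\emph{Step 1.} We apply Lemma~\ref{lem:step} to $u^h$ in $Q_\rho^+(X_0)$, with $\ba=(A_0,F)$ and $\bar\ba=(A_0,0)$. We claim that, for a suitable $\Gamma$,
\begin{equation}\label{eq:E2}
\cE\le C(\rho/r)^p\,\tilde\om(r),\qquad r\le\rho\le r_0 .
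\end{equation}
Here $f$ is a fixed linear function of $F$. By \eqref{eq:Xi}, the contribution of $\Xi^h$ is at most $C\rho r^{-1/2}\le C(\rho/r)^pr^{1/4}$. In the region $x_n>r$ we take $\Gamma=0$. Covering this region by interior cylinders of radius $r$ and using \eqref{eq:coef}, we see that $G^h$ contributes at most $C\om(r)$ there.

The region $x_n<r$ is empty unless $d<2\rho$, in which case $\mu(Q_\rho^+)\approx\rho^{n+2+\al}$. For $s=2^{-j}r$, we split the time step $r^2$ into $4^j$ steps $s^2$. Then \eqref{eq:coef} gives
\[
\fint_{Q_\rho'\times(s,3s)}|G^h|\,dX\le C(r/s)\om(s)\le C(r/s)^{1+\si}\om(r).
\]
So the contribution of $\nu_\rho|G^h|$ is at most $C\om(r)\sum_s(s/r)^{1+\al-2\si}\le C\om(r)$.

For the tangential part, let $\Gamma$ be the value of $f'$ corresponding to $(G^h)^\flat$. The Poincar\'e inequality in $x'$, and Lemma~\ref{lem:full} applied to $\D_{x'}G$ on cylinders of radius $2r$, give
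\[
\int_{Q_\rho'\times(0,r)}|G^h-(G^h)^\flat|\,d\mu\le C\rho\int_{Q'_\rho\times(0,r)}|(\D_{x'}G)^h|\,d\mu\le C\,\frac\rho r\,\rho^{n+1}r^{1+\al}\om(r).
\]
This contributes at most $C(\rho/r)^{-\al}\om(r)$, and \eqref{eq:E2} follows.

\smallskip\noindent\emph{Step 2.} We show that there is an affine function $L$ of $x$ with
\begin{equation}\label{eq:L}
\fint_{Q_{4r}^+(X_0)}|u^h-L|\,d\mu\le Cr\tilde\om(r).
\end{equation}
Choose a new $\ka\le\frac12$ with $C_0\ka\le\ka^p/2$. We iterate Lemma~\ref{lem:step} along $\rho_j=\ka^jr_0$, starting from $P_0=0$ and stopping at the last radius $\rho_J\ge4r$. The initial excess is at most $C\le C(r_0/r)^pr^{1/4}$. By \eqref{eq:E2} and induction, the excesses $E_j$ and the slopes $\ell_j$ satisfy
\[
E_j\le C(\rho_j/r)^p\tilde\om(r)\quad(j\le J),\qquad|\ell_{j+1}-\ell_j|\le C(\rho_j/r)^p\tilde\om(r)\quad(j<J).
\]
If $d<2\rho_J$, the last profile $P_J$ is affine, and we are done.

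Suppose $d\ge2\rho_J$. The last component of $\ell_j$ changes only at steps with $2\rho_{j+1}\le d$. So for $j=J$ its value at $d$ is at most $C(d/r)^p\tilde\om(r)$. Consequently,
\[
|D^2P_J|\le Cd^{-1}(d/r)^p\tilde\om(r)\le Cr^{-1}\tilde\om(r)\quad\text{in }Q_{4r}^+(X_0),
\]
and we take $L$ to be the Taylor polynomial of $P_J$ of degree one.

\smallskip\noindent\emph{Step 3.} Choose a bounded function $\psi(s,y)$, supported in $(-1,0)\times B_1'\times(1,2)$, with $\int\psi=1$ and $\int y\,\psi=0$. Define the continuous functions
\[
m_r(X_0)=\frac1r\int u^{r^2}(t_0+r^2s,x_0+ry)\,\psi(s,y)\,ds\,dy .
\]
They converge to $\partial_tu$ in the sense of distributions as $r\to0$. By \eqref{eq:four}, $m_{2r}(X_0)$ is also an integral of $u^{r^2}$. Both integrals equal $L(x_0)/r$ when $u^{r^2}$ is replaced by $L$. Their kernels are bounded by $Cr^{-n-3}$ and supported in $Q_{4r}^+(X_0)\cap\{x_n>d+r\}$, where $x_n^\al\approx(d+r)^\al$. Therefore \eqref{eq:L} gives
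\[
|m_r(X_0)-m_{2r}(X_0)|\le C\tilde\om(r),
\]
uniformly in $X_0$. Since $\sum_j\tilde\om(2^{-j})<\infty$, the sequence $m_{2^{-j}}$ converges uniformly.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $k\ge2$, and assume that the theorem holds for smaller orders. By Lemma~\ref{lem:coef}, $\ba\in\oC^{k-1}$. By induction, $u\in\oC^{k-1}$ and $\bz\in\cC^{k-2}$. For $k=2$ this uses that $\ba$ is Lipschitz and hence lies in $\cH^0_\al$.

\smallskip\noindent\emph{Step 1: tangential derivatives.} Difference quotients and the energy inequality show that $D_iu$, $i<n$, is a solution with coefficients $A$ and data $D_i\bg-D_iA\,\D u$. Its conormal flux is $D_iU$. By \eqref{eq:holder} and Lemma~\ref{lem:prod}, these data lie in $\cH_\infty^{k-2}$. If $k=2$, they lie in $\cH_\al^0$ by Lemmas~\ref{lem:full}--\ref{lem:prod}. The induction hypothesis, or Theorem~\ref{thm:first}, gives $D_i\bz\in\cC^{k-2}$. Since $D_i\ba\in\cC^{k-2}$, the chain rule in \eqref{eq:NT} yields
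\begin{equation}\label{eq:tan}
D_i\bz,\quad D_iD_nu,\quad D_i\big(T(\ba,\bz)\big)\in\cC^{k-2}.
\end{equation}

\noindent\emph{Step 2: the time derivative.} We claim that $\partial_tu\in\cC^{k-2}$. For $k=2$ this is Lemma~\ref{lem:time}. For $k\ge3$, the function $\partial_tu$ is a solution with data $\partial_t\bg-\partial_tA\,\D u\in\cH_\infty^{k-3}$. If $k=3$, these data lie in $\cH^0_\al$, again by Lemmas~\ref{lem:full}--\ref{lem:prod}. As in Step 1, we obtain
\begin{equation}\label{eq:tz}
\partial_tu\in\oC^{k-2},\qquad\partial_t\bz\in\cC^{k-3},\qquad\partial_tD_nu\in\cC^{k-3}.
\end{equation}
The first and last of these prove the claim.

\smallskip\noindent\emph{Step 3: normal derivatives.} Here we follow \cite[Section~4.1]{DJ26}. The system reads $D_n(x_n^\al U)=x_n^\al\xi$, where
\[
\xi=\partial_tu-D_i\big(T^i(\ba,\bz)\big)\in\cC^{k-2}.
\]
The conormal condition gives $U=x_n^{-\al}\int_0^{x_n}s^\al\xi(X',s)\,ds$. Hence
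\[
D_nU=\xi-\al\int_0^1s^\al\xi(X',sx_n)\,ds\in\cC^{k-2}.
\]
Together with \eqref{eq:tan}, this shows that $\D\bz\in\cC^{k-2}$. If $k\ge3$, it follows from \eqref{eq:tz} that $\bz\in\cC^{k-1}$.

If $k=2$, we must still check that $\bz^h\to0$. By \eqref{eq:NT}, $\D u$ is Lipschitz in $x$. Comparing $D_\g u$ with its difference quotient of step $\ep h^{1/2}$, we get
\[
|(D_\g u)^h|\le C\ep+\ep^{-1}\sup_{t,\ |x-y|\le\ep h^{1/2}}|\partial_tu(t,x)-\partial_tu(t,y)| .
\]
Thus $(\D u)^h\to0$ uniformly. Since $\ba^h\to0$, also $U^h\to0$.

In all cases $\bz\in\cC^{k-1}$, and therefore $D_nu=N(\ba,\bz)\in\oC^{k-1}$. Together with $\D_{x'}u\in\cC^{k-1}$ and $\partial_tu\in\cC^{k-2}$, this means that $u\in\oC^k$. \qed

\section{Optimality}\label{sec:ex}

Let $s_j=4^{-j}$ and $R_j=s_j/\ep_j$, where $0<\ep_j\le\frac12$. Suppose that the functions $f_j$ are uniformly bounded, vanish unless $s_j<x_n<2s_j$, and satisfy
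\[
|f_j(X',x_n)-f_j(Y',x_n)|\le C\big(|X'-Y'|/R_j\big)^p
\]
with $p=1$ or $p=2$. If a cylinder of radius $r\ge s_j$ meets the $j$th layer, the layer occupies at most a fraction $C(s_j/r)^{1+\theta}$ of its $\mu_\theta$-measure. Hence
\[
\eta_{f_j}^\theta(r)\le C\min\{1,r/R_j\}^p\min\{1,s_j/r\}^{1+\theta}.
\]
If $1+\theta\ne p$, the Dini integral of the right-hand side is at most
\begin{equation}\label{eq:ex}
C\ep_j^{\min\{p,1+\theta\}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $j\ge3$, let $\ep_j=j^{-1/(1+\al)}$ if $\al<0$, and $\ep_j=1/(j\log^2j)$ if $\al=0$. Define
\[
\bg=ge_1,\qquad g=\sum_j\chi_{(s_j,2s_j)}(x_n)\,(1-|x_1|/R_j)^+ .
\]
Then $0\le g\le1$. By \eqref{eq:ex} with $p=1$ and the monotonicity in $\theta$, we have $g\in\cH^0_\theta$ for every $\theta>\al$.

We work in the plane of $x=(x_1,x_n)$. Let $u$ be the energy solution of $\operatorname{div}(x_n^\al(\D u-\bg))=0$ in the upper half of the disk $\{|x|<2\}$, with the conormal condition on the flat part of the boundary and $u=0$ on the curved part. It is a stationary solution of \eqref{eq:pde}.

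Suppose that $\D u$ is bounded for $|x|<2\rho$, where $\rho<1/2$. Away from the origin, the function $\phi=x_1|x|^{-2-\al}$ satisfies $\operatorname{div}(x_n^\al\D\phi)=0$ and the homogeneous conormal condition. Let $0\le\zeta\le1$ be a standard cutoff, equal to $1$ on $\{2\ep\le|x|\le\rho/2\}$ and supported in $\{\ep\le|x|\le\rho\}$. Test the equation for $u$ with $\zeta\phi$, and the equation for $\phi$ with $\zeta(u-u(0))$. Subtracting, we obtain
\[
-\int x_n^\al\,\zeta\phi\,D_1g\,dx=\int x_n^\al\big(\phi\D u-(u-u(0))\D\phi\big)\cdot\D\zeta\,dx .
\]
The right-hand side is bounded independently of $\ep$, because the expression in parentheses is $O(|x|^{-1-\al})$. On the left, $-\phi D_1g\ge0$. Letting $\ep\to0$ and keeping only the regions $s_j<x_1<R_j$ in the layers, we conclude that
\[
\sum_j\frac{s_j^{1+\al}}{R_j}\int_{s_j}^{R_j}x_1^{-1-\al}\,dx_1<\infty .
\]
The $j$th term is comparable to $\ep_j^{1+\al}=1/j$ if $\al<0$, and equals $\ep_j\log(1/\ep_j)$ if $\al=0$. In both cases the series diverges, which is a contradiction.
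\end{proof}

The failure can also be caused by the coefficients alone. If $n\ge3$, the function $x_2+u/2$ is a solution with zero data and symmetric coefficients $A=I-\frac g2(e_1\otimes e_2+e_2\otimes e_1)$.

\begin{remark}\label{rem:strict}
Take $\ep_j=1/j$ for $j\ge2$ and a nonzero $\psi\in C_c^\infty((1,2))$. For $k\ge0$, set
\[
\Phi_k=\sum_js_j^k\,\psi(x_n/s_j)\sin(t/R_j^2).
\]
The derivatives and quotients of the $j$th term that enter the definition of $\cH^k_\theta$ satisfy the assumptions on $f_j$ above with $p=2$, uniformly in $h$. By \eqref{eq:ex}, $\Phi_k\in\cH_\theta^k$ for every $\theta>0$. On the other hand, $\eta^0_{D_n^k\Phi_k}(r)\ge c/j$ for $R_j\le r\le2R_j$. Hence $\Phi_k\notin\cH_\theta^k$ for $\theta\le0$.

If in addition $\int s^\al\psi(s)\,ds=0$, then $u=\Phi_1$ solves \eqref{eq:pde} with $A=I$ and
\[
\bg=\Big(D_nu-x_n^{-\al}\int_0^{x_n}s^\al\partial_tu(t,s)\,ds\Big)e_n .
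\]
These data are supported in the same layers, and they belong to $\cH^0_\theta$ for all $\theta>0$. Yet $\sup|u^h|\ge c/j$ for $R_j^2\le h\le2R_j^2$. Thus the Dini decay of $u^h$ in \cite[Theorem~3.7]{DJ26} does not extend to the class $\cH_\al^0$ when $\al>0$.
\end{remark}

\begin{remark}\label{rem:disc}
We justify the claim about $D_n^ku$ in Remark~\ref{rem:Dn}. Now let $R_j=8^{-j-1}$ and $s_j=2^{-j}R_j$. Let $a_{j,l}=2^{-j}+2R_j(1+l')$, where $l'\in[0,2^j)$ is the residue of $l$ modulo $2^j$. Take a nonzero $\psi\in C_c^\infty((0,1))$, and $\zeta\in C_c^\infty((-1,1))$ with $\zeta(0)=1$. Put
\[
f=\sum_{j\ge1}f_j,\qquad f_j=s_j^{k-1}\sum_{l\ge0}\psi\Big(\frac{x_n}{s_j}-l\Big)\,\zeta\Big(\frac{x_1-a_{j,l}}{R_j}\Big).
\]
The function $f_j$ is supported in $2^{-j}<x_1<2^{1-j}$. Any derivative $F$ of $f_j$ of order $k-1$ satisfies $|F|+R_j|D_1F|\le C$. For fixed $x_1$, it is nonzero on at most a fraction $C(s_j/r+2^{-j})$ of any interval of heights of length $r$. Therefore
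\[
\eta_F^\theta(r)\le C\min\big\{r/R_j,\ (s_j/r+2^{-j})^c\big\},\qquad c=\min\{1,1+\theta\}.
\]
Splitting at $r=2^{-j/2}R_j$, we see that the Dini integral of this bound is at most $Cj2^{-cj/2}$. So $f\in\cH_\theta^{k-1}$ for every $\theta>-1$.

For almost every $x_n$, the fractional parts of $x_n/s_j$ are dense in $(0,1)$. For such $x_n$, the function $D_n^{k-1}f$ has no essential limit as $x_1\downarrow0$. Let $u$ be any solution with $m=1$, $A=I$, and $\bg=fe_n$. Then $D_n^ku=D_n^{k-1}U+D_n^{k-1}f$, and the first term is continuous by Theorem~\ref{thm:main}. Hence $D_n^ku$ is discontinuous in $x'$ for almost every $x_n$.
\end{remark}

\end{document}
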